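# Asymptotically Exact Wave Function of the Largest Skyrmion on a Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** One flux quantum away from filling factor $\nu=1$, electrons on a sphere without Zeeman splitting form a spin-singlet skyrmion. A permanent wave function is known to describe this state well for up to eight electrons, although its overlap with the Coulomb eigenstate decreases with size. It is proved here that the overlap tends to one as the number of electrons $N$ tends to infinity. The lowest singlet is nondegenerate, and the next singlet lies higher by $(\sqrt{2\pi}+o(1))\,e^2/\epsilon\ell N$. The same wave function is asymptotically exact for a whole class of repulsive interactions.

Keywords: quantum Hall ferromagnet, skyrmion, spin-singlet state, trial wave function

---

In GaAs heterostructures the Zeeman energy is small compared with the Coulomb energy, and the charged excitations of the $\nu=1$ ferromagnet are skyrmions [1,2]. Without Zeeman splitting a skyrmion spreads over the whole system. Rezayi found numerically that on a sphere one extra flux quantum then turns the ferromagnet into a spin singlet [3].

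Yoshioka [4] identified the wave function of this singlet as

$$
\Psi\propto\prod_{i<j}(u_iv_j-v_iu_j)\;{\rm per}\,(u_iv_j-v_iu_j)_{i\in\uparrow,\;j\in\downarrow},\tag{1}
$$

where $(u_i,v_i)$ are spinor coordinates and $\Psi$ is normalized. Its overlap with the Coulomb eigenstate is 0.99949, 0.99910 and 0.99882 for $N=4,6,8$.

These numbers decrease, and there is no gap to protect them at large $N$. The function (1) is exact for the hard-core interaction [5], whose states are close to the Coulomb states in small systems [6]. However, the two interactions give qualitatively different wave functions for small skyrmions [7]. Holomorphic textures are not dressed by zero-point motion in a quantized sigma model [8], but they are not eigenstates of the Coulomb Hamiltonian. We know of no earlier determination of the overlap at large $N$. The aim of this paper is to show that its limit is one.

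Let $N$ be even, let the flux be $2l=N$, and put $n=2l+1$. Let $T_{LM}$ be Hermitian tensor operators on the $n$ orbitals, orthonormal in the Hilbert–Schmidt norm, and let $\rho(T)=\sum_iT_i$. Up to a constant, the interaction in the lowest Landau level is

$$
H=\sum_{L=1}^{n-1}w(q_L)\lambda_L\sum_M\rho(T_{LM})^2\equiv\sum_\nu\rho(T_\nu)^2,\qquad
\lambda_L=\prod_{i=1}^L\frac{n-i}{n+i}\le {\rm e}^{-L(L+1)/n}.\tag{2}
$$

Here $q_L=(L+\frac12)/\sqrt n$, and $2w(q_L)/n$ is the coefficient of $(2L+1)P_L$ in the pair potential. We take any continuous $w$ with

$$
c\,{\rm e}^{-q^2}\le w(q)\le C(1+1/q),\tag{3}
$$

and write $\mathcal I[w]=2\int_0^\infty w(q)q^3{\rm e}^{-q^2}dq$. Throughout, $c$ and $C$ are positive constants independent of $n$. The Coulomb interaction is $w=1/q$ in units of $\sqrt{n/16l}\,e^2/\epsilon\ell$, where $\ell$ is the magnetic length. It has $\mathcal I=\sqrt\pi/2$.

**Theorem.** *Let $E_0\le E_1$ be the two lowest singlet eigenvalues of $H$, counted with multiplicity, and let $\psi_0$ be a normalized eigenvector for $E_0$. As $N\to\infty$,*

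$$
|\langle\Psi|\psi_0\rangle|\to1,\qquad N(E_1-E_0)\to8\,\mathcal I[w].\tag{4}
$$

*For the Coulomb interaction the second limit is $\sqrt{2\pi}\,e^2/\epsilon\ell$.*

By electron–hole symmetry, the conjugate of $\Psi$ is likewise exact for the quasielectron skyrmion.

The gap and the bound on the correlation energy are both of order $1/N$, so comparing energies does not give (4). We follow instead the distribution of the number of magnons above the Hartree–Fock skyrmion, from order $N$ down to zero. Counting excitations in this way is familiar from the Bose gas [9].

*The projected Hartree–Fock state.* — The one-electron space splits into shells with $j=l\pm\frac12$. The projector on the lower shell is $P=(l-2\mathbf L\cdot\mathbf S)/n$. If $\phi_m$ is the orbital with $L_z=l-m$, the states of the upper and lower shells are

$$
a_m=\sqrt{1-\tfrac mn}\,\phi_m{\uparrow}+\sqrt{\tfrac mn}\,\phi_{m-1}{\downarrow},\qquad
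b_{m-1}=\sqrt{1-\tfrac mn}\,\phi_{m-1}{\downarrow}-\sqrt{\tfrac mn}\,\phi_m{\uparrow}.\tag{5}
$$

The same letters denote their annihilation operators. Filling the lower shell gives the Hartree–Fock hedgehog

$$|{\rm HF}\rangle\propto\prod_{i<j}(u_iv_j-v_iu_j)\prod_i(u_i{\downarrow}-v_i{\uparrow}).$$

The magnon number $\mathcal N$ is the number of electrons in the upper shell. It equals the number of holes in the lower one.

Let $P_0=\int dg\,U(g)$ be the singlet projector, an average over spin rotations. On $|{\rm HF}\rangle$ it equals an average over orbital rotations. By homogeneity this is proportional to a Gaussian average over the two entries of the SU(2) matrix, and Wick's theorem gives the permanent. Thus, up to a phase,

$$
P_0|{\rm HF}\rangle=\sqrt z\;\Psi .\tag{6}
$$

That projected Hartree–Fock states are hard-core eigenstates was observed in Ref. [5].

A spin rotation by $\theta$ about the $z$ axis mixes only $a_m$ with $b_{m-1}$, with probability $y_m=4\frac mn(1-\frac mn)\sin^2\frac\theta2$. Laplace's method gives

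$$
z=\int dg\prod_{m=1}^{n-1}(1-y_m)^{1/2}\simeq I(n/2),\qquad
I(s)=\int dg\,{\rm e}^{-\frac23s\sin^2(\theta/2)}\simeq c_0s^{-3/2}.\tag{7}
$$

For $N=4$ the first formula gives $\sqrt z=\sqrt{23/125}\approx0.429$, in agreement with the unprojected overlap in Ref. [4]. The value 0.6538 quoted there for the projected state is incompatible with (6).

Write $\mathcal N$ as half the number of particles plus holes. Then ${\rm e}^{-t\mathcal N/2}U{\rm e}^{-t\mathcal N/2}$ factorizes over the pairs $(a_m,b_{m-1})$, and the unpaired $a_0,a_n$ give factors of norm at most one. On a singly occupied pair the singular values obey $s_1s_2={\rm e}^{-t}$ and $s_1-s_2=\sqrt{1-y_m}\,(1-{\rm e}^{-t})$. Hence $s_1\le1-y_m(1-{\rm e}^{-t})/4$. On an empty or full pair the norm is ${\rm e}^{-t/2}\le s_1$. For $0<t\le1$, therefore,

$$
\|{\rm e}^{-t\mathcal N/2}U(g){\rm e}^{-t\mathcal N/2}\|\le{\rm e}^{-cnt\sin^2(\theta/2)}.\tag{8}
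$$

Put $\xi_t={\rm e}^{-t\mathcal N/2}\xi$. Integrating (8), we find for every normalized singlet $\xi$

$$
\langle\xi_t|\mathcal N^r|\xi_t\rangle\le C\,t^{-r}(nt)^{-3/2}\qquad(r=0,1,2).\tag{9}
$$

The cases $r>0$ follow from the case $r=0$ at $t/2$.

*Expansion in magnons.* — Superscripts $\pm$ denote blocks between the shells. For a map $\Phi$ from the lower shell to the upper, put $A^\dagger(\Phi)=\rho(\Phi)$. Then $\|A(\Phi)\xi\|\le\|\Phi\|\,\|\mathcal N^{1/2}\xi\|$, and

$$[A(\Phi),A^\dagger(\Phi')]={\rm Tr}\,\Phi^\dagger\Phi'-Q,$$

where $Q$ acts as $\Phi'\Phi^\dagger$ on particles and as $\Phi^\dagger\Phi'$ on holes.

The formula for $P$ gives $\|T_{JM}^{+-}\|^2=\frac12\|[T_{JM},P]\|^2=J(J+1)/n^2\equiv\kappa_J^2$. The maps $\Phi_\alpha=T^{+-}_{JM}/\kappa_J$, with $\alpha=(J,M)$ and $J\ge1$, form an orthonormal basis. Set

$$A_\alpha=A(\Phi_\alpha),\qquad\mathcal N_J=\sum_MA_{JM}^\dagger A_{JM},\qquad\mathcal N[h]=\sum_Jh_J\mathcal N_J.$$

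Now write $\rho(T_\nu)=\rho^{\rm d}_\nu+A_\nu+A_\nu^\dagger$, where $\rho^{\rm d}$ is the block-diagonal part. We have $[\rho_\nu^{\rm d},A^\dagger(\Phi)]=A^\dagger(D_\nu\Phi)$, where $D_\nu\Phi=T_\nu^{++}\Phi-\Phi T_\nu^{--}$. There is no $J=0$ magnon, so $\sum_\nu[\rho_\nu^{\rm d},A_\nu]=0$. Schur's lemma gives $\sum_\nu[A_\nu,A^\dagger_\nu]=E_{\rm HF}-\mu\mathcal N$, with

$$
E_{\rm HF}=\sum_L(2L+1)w(q_L)\lambda_L\kappa_L^2\to\mathcal I[w],\qquad \mu=\frac{2nE_{\rm HF}}{n^2-1}.
$$

Consequently, exactly,

$$
H=E_{\rm HF}+H_{\rm d}-\mu\mathcal N+2X+2(Y+Y^\dagger)+W+W^\dagger,\tag{10}
$$

$$
H_{\rm d}=\sum_\nu(\rho_\nu^{\rm d})^2,\quad X=\sum_\nu A_\nu^\dagger A_\nu,\quad Y=\sum_\nu\rho^{\rm d}_\nu A_\nu,\quad W=\sum_\nu A_\nu^2 .
$$

Errors will be measured by $\mathcal G=nH_{\rm d}+\mathcal N+1$ and $\|\xi\|_*^2=\langle\xi|\mathcal G|\xi\rangle$.

The map $\sum_M[T_{LM},[T_{LM},\cdot\,]]$ multiplies orbital operators of rank $J$ by $2(2L+1)(1-R)/n$. Here $|R|\le1$, and Racah's formula for the $6j$ symbol [10] reads

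$$R={}_4F_3(-L,L+1,-J,J+1;\,1,n+1,1-n;\,1).$$

For $J\le n/2$ this series gives $1-R=y+O(y^2)$, where $y=L(L+1)J(J+1)/(n^2-1)$. Hence, on rank $J$,

$$
\mathcal D\equiv\sum_\nu[T_\nu,[T_\nu,\cdot\,]]=\mu J(J+1)+O(J^4/n^2).\tag{11}
$$

A magnon $\Phi=\Phi_{JM}$ contains orbital ranks up to $J+1$, so $\mathcal D\Phi=\mu({\rm ad}\,\mathbf L)^2\Phi+O(J^4/n^2)$. Insert $\mathbf L=\mathbf j-\mathbf S$ and use $\mathbf S^{\pm\pm}=\pm\mathbf j/n$. In the off-diagonal blocks the cross term gives $-2\Phi$. The spin term gives $2\Phi$ minus twice the spin-scalar part of $\Phi$, which has norm $O(J/n)$. Since $(\mathcal D\Phi)^{+-}=(\sum_\nu D_\nu^2+\mu)\Phi$, we obtain

$$
\sum_\nu D_\nu^2\Phi=\omega_J^{\rm d}\Phi,\quad \omega^{\rm d}_J=\mu[J(J+1)-1]+O(J^4/n^2),\quad\|(\mathcal D\Phi)^{-+}\|=O(J^4/n^2).\tag{12}
$$

The magnon energies will thus be $\omega_J=\mu[J(J+1)-2]$, the usual spin-wave spectrum of the hedgehog. The $J=1$ magnons are zero modes, and $\omega_2=4\mu$.

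*Local estimates.* — Let $x$ denote a rotated frame, and let $\int dx$ be the invariant integral with total weight $n$. For an operator $g$ with rank-$L$ parts $g_L$, and any linear map $\Lambda$, Schur orthogonality gives

$$
\int dx\,\|\Lambda(g_x)\|^2=\sum_L\frac{n\|g_L\|^2}{2L+1}\sum_M\|\Lambda(T_{LM})\|^2 .\tag{13}
$$

The same holds for maps between the shells. We call $n\|g_L\|^2/(2L+1)$ the weight of $g$. The weight of $p=|\phi_0\rangle\langle\phi_0|$ is $\lambda_L$.

By (5), $p^{+-}=\frac{\sqrt{n-1}}n|a_1\rangle\langle b_0|$. The maps $|a_m\rangle\langle b_0|$ are connected by ${\rm ad}\,j_-$, so for $m=0,1,2$ their weights are

$$\frac{n\lambda_J}{n-1},\qquad\frac{\lambda_JJ(J+1)}{n-1},\qquad\frac{\lambda_JJ^2(J+1)^2}{2(n-1)^2}.$$

Since $\|b_0^\dagger a_m\xi\|\le\|a_m\xi\|$, it follows that

$$
\mathcal N[\lambda]\le\lambda_1\mathcal N,\qquad\mathcal N[(1+q^4)\lambda]\le C\mathcal N,\qquad X\le C\mathcal N/n.\tag{14}
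$$

In particular $\mathcal N'\equiv\mathcal N-\mathcal N_1\ge0$.

Next define

$$\mathcal E_{mm'}=\rho(|\phi_m\rangle\langle\phi_{m'}|)-\delta_{mm'},\qquad\mathcal E^{\rm d}_{mm'}=a_m^\dagger a_{m'}+b_m^\dagger b_{m'}-\delta_{mm'}.$$

For fixed $m,m'$ we claim

$$
\int dx\,\mathcal E_{mm'}^\dagger\mathcal E_{mm'}\le C(H+1/n),\qquad
\int dx\,\mathcal E_{mm'}^{{\rm d}\dagger}\mathcal E^{\rm d}_{mm'}\le C(H_{\rm d}+1/n).\tag{15}
$$

To see this, average $p$ over the sphere with a probability density proportional to $\cos^{4(n-1)}(\theta/2)$. The result is $f=\sum_m f_m|\phi_m\rangle\langle\phi_m|$, with

$$f_0\ge\frac23,\qquad\frac{f_{m+1}}{f_m}=\frac{n-1-m}{3(n-1)-m}\le\frac13.$$

Its weight is at most $\lambda_L{\rm e}^{-L(L+1)/n}$. By (3) and (13), $\int dx\,(\sum_m f_m\mathcal E_{mm})^2\le C(H+1/n)$, where the $1/n$ comes from $L=0$.

The $\mathcal E_{mm}$ commute and take the values $0,\pm1$. The first nonzero term dominates the sum, so $|\sum_{m'} f_{m'}\mathcal E_{m'm'}|\ge\frac12f_m|\mathcal E_{mm}|$. This proves (15) for $m=m'$.

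The operator $[1+({\rm ad}\,\mathbf L)^2/n]^rp$ is a bounded combination of the first $r+1$ diagonal projectors. The weights $\lambda_L(1+L^2/n)^{2r}$ are therefore controlled as well. These dominate the weight of $|\phi_m\rangle\langle\phi_{m'}|$ for large $r$, because this operator is a bounded polynomial in ${\rm ad}\,L_\pm/\sqrt n$ applied to $p$.

The proof for $\rho^{\rm d}$ is identical. By (5), $\mathcal E^{\rm d}_{mm'}$ differs from the block-diagonal part of $\mathcal E_{mm'}$ by $O((1+m+m')/n)$, which contributes $O(1/n)$ to the integrals.

We also need to compare distant points. The following is a continuum version of the path estimates used for Heisenberg ferromagnets [11]. Let $x'$ be the frame $x$ turned by $\theta$ about its second axis, and put

$$
B=a_0^\dagger(x')a_0(x)+b_0^\dagger(x')b_0(x)-\langle b_0(x')|b_0(x)\rangle .
$$

Let $\Gamma=\frac{\sqrt n}2(\mathcal E^{\rm d}_{10}-\mathcal E^{\rm d}_{01})$ and $o_m=\langle a_m(x')|a_0(x)\rangle$. Differentiation gives

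$$
\partial_\theta B=[\Gamma,B]-\tfrac{\sqrt n}2(o_0\mathcal E^{\rm d}_{01}-o_1\mathcal E^{\rm d}_{00})+O(n^{-1/2}),
$$

with $\mathcal E^{\rm d}$ taken at $x'$. The error arises because the overlaps $o_0,o_1$ in the two shells differ by $O(1/n)$. As $\Gamma$ is anti-Hermitian, the term $\Gamma B$ does not change $\|B\xi\|$. Thus, for normalized $\xi$,

$$\partial_\theta\|B\xi\|\le C\sqrt n\Big(\sum_{m,m'\le1}\|\mathcal E^{\rm d}_{mm'}\xi\|+\frac1n\Big).$$

At $\theta=0$ we have $B=\mathcal E^{\rm d}_{00}$. Minkowski's inequality and (15) now give

$$
\int dx\,B^\dagger B\le C(1+n\theta^2)(H_{\rm d}+1/n).\tag{16}
$$

The same bound holds with $H$ when $a_0,b_0$ are replaced by $\phi_0{\uparrow},\phi_0{\downarrow}$ with a fixed spin axis.

For the pair term, take $g=\sum_{L\ge1}w(q_L)p_L$. Then $W=\int dx\,A(p^{+-})A(g^{+-})$. The first factor is $O(n^{-1/2})\,b_0^\dagger a_1$, and the second is a combination of the $b_m^\dagger a_{m+1}$. The term $m=0$ drops out of the product. The integrand therefore raises $\mathcal E^{\rm d}_{00}$ by exactly one, and it equals its own commutator with $\mathcal E^{\rm d}_{00}$. By (3), (13) and (14),

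$$\int dx\,A^\dagger(g^{+-})A(g^{+-})\le C\mathcal N/n,\qquad\int dx\,A(g^{+-})A^\dagger(g^{+-})\le C.$$

Applying the Schwarz inequality and (15) to the two terms of the commutator yields

$$
n|\langle\xi|W|\chi\rangle|\le C\big(\|\xi\|\,\|\chi\|_*+n^{-1/2}\|\xi\|_*\|\mathcal N^{1/2}\chi\|\big).\tag{17}
$$

*Magnons have long wavelength.* — There is a small $\beta>0$ such that, in the sector $\mathcal N=k$ and for $1\le K\le[n/(k+1)]^\beta$,

$$
0\le\mathcal T_K\equiv\mathcal N-\sum_{J\le K}\lambda_J\mathcal N_J\le CK^{-1/3}\mathcal G,\tag{18}
$$

$$
nX\le CK^{-1/6}\mathcal G,\tag{19}
$$

$$
n(H_{\rm d}-\mu\mathcal N)\ge4n\mu\,\mathcal N'-CK^{-1/3}\mathcal G.\tag{20}
$$

To prove (18), let $\vartheta=K^{-1/6}$ and $\vartheta\le\theta\le2\vartheta$. The orbitals at $x$ and $x'$ are then orthogonal up to $O({\rm e}^{-c\sqrt n})$. With $A_x=b_0^\dagger a_0$, $n^a=a_0^\dagger a_0$ and $n^h=b_0b_0^\dagger$, we have to this accuracy

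$$
A_x^\dagger A_{x'}+A_{x'}^\dagger A_x=n_x^a+n_{x'}^h-n_x^an_{x'}^a-n_x^hn_{x'}^h-B^\dagger B .
$$

Integrate over $x$ and average over the annulus of angles. The left side becomes $\frac{2n}{n-1}\mathcal N[\lambda h]$, where $h_J$ is the annulus average of the Wigner function $d^J_{11}(\theta)$. We have $|h_J|\le1$, and the normalization of $d^J_{11}$ gives $|h_J|\le C/\vartheta\sqrt J$.

On the right, the linear terms give at least $2k$. The density products give at most $Ck^2/n\vartheta^2$, and $B^\dagger B$ gives at most $C\vartheta^2\mathcal G$. With (14),

$$\mathcal T_K\le C\Big(\vartheta^2\mathcal G+\frac{k^2}{n\vartheta^2}+\frac k{\vartheta\sqrt K}\Big),$$

which is (18).

For (19), split $nX\le C\mathcal N[(q+q^2)\lambda]$ at $J=K$. The low part is at most $CKk/\sqrt n$. By the Schwarz inequality and (14), the high part has expectation at most $C(k\langle\mathcal T_K\rangle)^{1/2}$.

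For (20), let $\alpha$ run over $J\le K$, and let $C_K$ denote constants bounded by a fixed power of $K+1$. Consider

$$\Theta=\sum_{\alpha,\nu}A^\dagger(D_\nu\Phi_\alpha)A(D_\nu\Phi_\alpha).$$

By rotational invariance $\Theta=\mathcal N[h]$ for some $h$, and only $|L-J|\le K$ contribute to $h_J$. The bound $1-R\le Cy$ gives

$$h_J\le\frac{C_K}{Jn^3}\sum_{|L-J|\le K}w(q_L)\lambda_LL^3 .$$

For $J\le n^{3/4}$ this is at most $C_Kn^{-2}(1+q_J^2)\lambda_J$. For larger $J$ it is $O({\rm e}^{-c\sqrt n})$, while $\sum_J\mathcal N_J=k^2$. Thus (14) gives

$$
\Theta\le C_K\,k/n^2.\tag{21}
$$

Now expand $\sum_\nu\|(\rho_\nu^{\rm d}-G_\nu)\xi\|^2\ge0$, where $\|\xi\|=1$ and $G_\nu=\sum_\alpha A^\dagger(D_\nu\Phi_\alpha)A_\alpha$. Write $S_K=\sum_{J\le K}\omega^{\rm d}_J\langle\mathcal N_J\rangle$. Commuting $\rho_\nu^{\rm d}$ to the right gives

$$
\sum_\nu\langle\rho^{\rm d}_\nu G_\nu\rangle=S_K+\sum_{\alpha,\nu}\langle A(D_\nu\Phi_\alpha)\xi|A_\alpha\rho_\nu^{\rm d}\xi\rangle-\langle\Theta\rangle .
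$$

The middle term is at most $C_K(k/n)\langle H_{\rm d}\rangle^{1/2}$ in modulus.

In $\sum_\nu\|G_\nu\xi\|^2$, commute the two inner factors. The trace term gives $S_K$. The reordered term is at most $C_Kk^2/n^2$ by (21). So is the term containing $Q$, because $\sum_{\alpha,\nu}D_\nu\Phi_\alpha(D_\nu\Phi_\alpha)^\dagger$ and its counterpart for holes are multiples of the identity with trace at most $C_K/n$. Therefore

$$n\langle H_{\rm d}\rangle\ge nS_K-C_K\sqrt{k/n}\,\langle\mathcal G\rangle.$$

For small $\beta$, equations (12) and (18) turn this into (20).

Choose the largest allowed $K$ in each sector, and put $\zeta=[(\mathcal N+1)/n]^\gamma$ with $\gamma=\beta/12$. Since $|\langle\xi|Y|\chi\rangle|^2\le\langle\xi|H_{\rm d}|\xi\rangle\langle\chi|X|\chi\rangle$, the forms $nX$ and $nY$ and the error in (20) are all bounded by $C\zeta\mathcal G$.

The real part of $\langle\xi_t|{\rm e}^{-t\mathcal N/2}H\xi\rangle$ is the expectation of (10) in $\xi_t$, with $Y$ multiplied by $\cosh(t/2)$ and $W$ by $\cosh t$. We call this the weighted energy. For $|t|\le1$, equations (14) and (17) bound it below by the expectation of

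$$E_{\rm HF}+\frac1n\Big[\frac12\mathcal G-C(\mathcal N+1)\Big].$$

Together with (9), this gives

$$
\|\xi_t\|_*^2\le Ct^{-1}(nt)^{-3/2}\qquad(0<t\le1).\tag{22}
$$

This holds for singlets with $\|\xi\|+n\|(H-E_{\rm HF})\xi\|\le C$. It also holds for normalized singlet eigenvectors with energy at most $E_{\rm HF}+C/n$.

*States with few magnons.* — Call a sequence of vectors *tame* if $\mathcal N$ is bounded on it and $\|\cdot\|_*$ is bounded. Call an operator *negligible* if its matrix elements between tame sequences tend to zero. Then $nX$ and $nY$ are negligible. For fixed $\alpha$, the operators $A_\alpha$ and $A_\alpha^\dagger$ preserve tameness, by their commutators with $\rho^{\rm d}_\nu$ and (12).

A tame sequence tends to zero if all its amplitudes $\langle{\rm HF}|A_{\alpha_1}\cdots A_{\alpha_r}\xi\rangle$ do. This follows by induction on the sector $k$. Once $A_\alpha\xi\to0$ for every $\alpha$, (18) gives $k\|\xi\|^2\le CK^{-1/3}+o(1)$ for every $K$.

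We have

$$[H_{\rm d},A_\alpha^\dagger]=\omega_J^{\rm d}A_\alpha^\dagger+2\sum_\nu A^\dagger(D_\nu\Phi_\alpha)\rho_\nu^{\rm d},$$

and $n$ times the last sum is negligible by (21). Likewise

$$
[W,A_\alpha^\dagger]=2\sum_\nu[A_\nu,A_\alpha^\dagger]A_\nu+\rho\big((\mathcal D\Phi_\alpha)^{-+}\big).
$$

For tame $\xi$, $\sum_\nu\|[A_\nu,A_\alpha^\dagger]^\dagger\xi\|^2\le C/n$. Indeed, the trace terms sum to $O(n^{-3/2})$, and $\sum_\nu T_\nu^{+-}T_\nu^{-+}$ and $\sum_\nu T_\nu^{-+}T_\nu^{+-}$ are $O(1/n)$ times the identity. By (19) and (12), $n[W,A_\alpha^\dagger]$ is negligible. Hence

$$
n\big([H,A_\alpha^\dagger]-\omega_JA_\alpha^\dagger\big)\ \text{is negligible.}\tag{23}
$$

Define the two-magnon correction and the corrected energy by

$$
\tau=-(H_{\rm d}+1/n)^{-1}W^\dagger|{\rm HF}\rangle,\qquad E_*=E_{\rm HF}+\langle{\rm HF}|W|\tau\rangle .
$$

By (17), $\tau$ is tame and $E_*=E_{\rm HF}+O(1/n)$. Pair the equation for $\tau$ with $A_\alpha^\dagger A_{\alpha'}^\dagger|{\rm HF}\rangle$ and use the two commutators above. All amplitudes of $\tau$ tend to zero, so $\|\tau\|\to0$.

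The vector $(H-E_*)(|{\rm HF}\rangle+\tau)$ is the sum of $O(1/n)\,\tau$, $2(X+Y+Y^\dagger)\tau$ and $W^\dagger\tau$. Each has matrix elements $o(1/n)$ with tame vectors, the last by (17). Put

$$\chi=A_{\alpha_1}^\dagger\cdots A_{\alpha_r}^\dagger(|{\rm HF}\rangle+\tau),\qquad\omega=\sum_i\omega_{J_i}.$$

Then (23) gives

$$
n\langle\xi|H-E_*-\omega|\chi\rangle/\sqrt z\to0\tag{24}
$$

for the singlets $\xi$ covered by (22). Indeed, only finitely many sectors of $\xi/\sqrt z$ enter, and these are tame.

Suppose that no singlet eigenvalue lies within $c/n$ of $E_*+\omega$. Taking $\xi=[n(H-E_*-\omega)]^{-1}P_0\chi/\sqrt z$ in (24) then gives $\|P_0\chi\|^2/z\to0$. For $r=0$ this contradicts (6), because $\|P_0\tau\|^2=o(z)$ by (8).

It is also impossible for a single magnon $\Phi$ with $J=2$. Let $u$ be the one-electron rotation belonging to $U$. Then $A(\Phi)U=U[A(\Phi)+\rho(\Delta)]$, where $\Delta=u^{-1}\Phi^\dagger u-\Phi^\dagger$ and $\|\Delta\|\le\theta$. The first-order term of ${\rm Tr}\,P\Delta$ vanishes by angular momentum, so ${\rm Tr}\,P\Delta=O(\sqrt n\,\theta^2)$. Thus

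$$\langle{\rm HF}|A(\Phi)UA^\dagger(\Phi)|{\rm HF}\rangle=\langle{\rm HF}|U|{\rm HF}\rangle+O(\theta+\sqrt n\,\theta^2).$$

Dominated convergence at $\theta\sim n^{-1/2}$, with (8), gives $\|P_0\chi\|^2/z\to1$. We conclude that **there are singlet eigenvalues at $E_*+o(1/n)$ and at $E_*+4\mu+o(1/n)$.**

From now on, $\psi$ is any normalized singlet eigenvector with energy $E\le E_*+(4-\eta)\mu$, for fixed $\eta>0$. Write $\langle O\rangle_t=\langle\psi_t|O|\psi_t\rangle$ and $Z(t)=\langle1\rangle_t$.

By (24), every amplitude of $\psi/\sqrt z$ containing a magnon with $J\ge2$ tends to zero. So $A_\alpha\psi/\sqrt z\to0$ in each fixed sector when $J\ge2$. Equation (18) controls large $J$ and (9) controls large $\mathcal N$. Hence

$$
\langle\mathcal N'\rangle_t/z\to0\quad\text{uniformly on compact subsets of }t>0.\tag{25}
$$

It remains to show that $\psi$ has its full weight in these few-magnon sectors. We begin at macroscopic $\mathcal N$.

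*The semiclassical picture.* — In this step we average $\psi$ over orbital rotations. This leaves the distribution of $\mathcal N$ unchanged, since $\psi$ is a singlet and $\mathcal N$ commutes with joint rotations.

Let $f_\alpha=\sqrt n\,T_\alpha$ and $\hat{\mathbf m}_\alpha=\rho(f_\alpha\boldsymbol\sigma)/n$. For fixed $\alpha$, $f_\alpha$ is a bounded polynomial in $\mathbf L/n$. The $\hat{\mathbf m}_\alpha$ are bounded and have commutators $O(1/n)$. Along any subsequence we may therefore pass to a further one on which their moments converge to those of a classical random field $\mathbf m(x)$. Its harmonics are $\mathbf m_\alpha$, it obeys $|\mathbf m|\le1$, and its spatial mean vanishes because $\psi$ is a singlet.

Let $\boldsymbol\sigma_x=\rho(p_x\boldsymbol\sigma)$ and $\delta_x=\mathcal E_{00}(x)$. At a fixed nonzero angle, the spin version of $B$ satisfies

$$\boldsymbol\sigma_x\cdot\boldsymbol\sigma_{x'}=1+\delta_x-\delta_{x'}-\delta_x\delta_{x'}-2B^\dagger B$$

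up to exponentially small terms. Average over a fixed annulus as before, and use (15), (16) and $E\le C$. High harmonics are controlled by $h_J\to0$ and $\sum_\alpha\lambda_J\hat{\mathbf m}_\alpha^2\le3$. The result is $\mathbb E\sum_\alpha\mathbf m_\alpha^2\ge1-C\vartheta^2$ for every small $\vartheta$. Thus $|\mathbf m|=1$ almost surely.

Next we bound $\Delta_K=\mathbb E\sum_{J\le K}J(J+1)\mathbf m_\alpha^2$. Write $H=\int dx\,\rho(r_x)^2$ with $r=\sum_{L\ge1}\sqrt{w(q_L)}\,p_L$. For a real polynomial $\varphi(q^2)$, put

$$r'=\varphi\big(({\rm ad}\,\mathbf L)^2/n\big)p,\qquad g_\alpha=i[r'_x,f_\alpha],\qquad F_x=\tfrac12\sum_{1\le J\le K}\{\hat{\mathbf m}_\alpha,\rho(g_\alpha\boldsymbol\sigma)\},$$

with the spin components contracted. Each $g_\alpha$ is traceless, is of size $O(n^{-1/2})$, and lives on a fixed number of orbitals. The uncertainty relation states

$$\Big|\int dx\,\langle[\rho(r_x),F_x]\rangle\Big|^2\le4E\int dx\,\langle F_x^2\rangle.$$

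By (11), with $\sqrt w\,\varphi$ in place of $w$, the integral on the left tends in modulus to $2\mathcal I[\sqrt w\,\varphi]\Delta_K$. The commutator with $\hat{\mathbf m}_\alpha$ contributes only $O(n^{-1/2})$. This is because the trace norm of $[r_x,f_\alpha]$ is at most $\sqrt n\,\|[r_x,f_\alpha]\|$, whose mean square is bounded by (11).

On the right, fix the frame and the first $m_0+1$ orbitals, with $m_0$ large. Their operators commute with $\hat{\mathbf m}_\alpha$ in the limit. By (15), the limiting state conditioned on $\mathbf m$ is annihilated by all the $\mathcal E_{mm'}$. These orbitals are therefore singly occupied, with symmetric spins. In such a state, traceless Hermitian matrices $g^i$ satisfy

$$
\Big\langle\rho\big(\textstyle\sum_i g^i\sigma^i\big)^2\Big\rangle=\sum_{i,j}{\rm Tr}(g^ig^j)\big(\delta_{ij}-\langle\sigma_1^i\sigma_2^j\rangle\big)\le\Big(1+\frac1{m_0}\Big)\sum_i{\rm Tr}(g^i)^2 .
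$$

Letting $m_0\to\infty$ and using (11) gives $\limsup\int dx\,\langle F_x^2\rangle\le2\mathcal I[\varphi^2]\Delta_K$. Polynomials in $q^2$ are dense for the weight $q^3{\rm e}^{-q^2}$, so we may let $\varphi\to\sqrt w$. This yields $\liminf E\ge\frac12\mathcal I[w]\Delta_K$.

Since $E\le\mathcal I[w]+o(1)$, we have $\Delta_K\le2$ for all $K$. A unit field of mean zero achieves this only if it is a pure $J=1$ harmonic. This use of the vanishing mean goes back to Hersch [12]. So $\mathbf m(x)=\mp R\hat x$ for a rotation $R$, which is uniformly distributed by spin symmetry. If $\theta$ is the angle of $R$, the formula for $P$ gives $\mathcal N/n\to\frac23\sin^2\frac\theta2$ for the upper sign, and $1-\frac23\sin^2\frac\theta2$ for the lower.

The lower sign is an antiskyrmion and must be excluded. Let $\bar{\mathcal N}=N-\mathcal N$. Exchanging particles and holes in the proof of (14) gives $\bar X=\sum_\nu A_\nu A_\nu^\dagger\le C\bar{\mathcal N}/n$. In any normalized state,

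$$X=\bar X-E_{\rm HF}+\mu\mathcal N,\qquad|\langle Y\rangle|^2\le\langle\bar X\rangle\langle H_{\rm d}\rangle,\qquad|\langle W\rangle|^2\le\langle\bar X\rangle\langle X\rangle.$$

Also, by integrality and (15),

$$C(H_{\rm d}+1/n)\ge-\int dx\,\mathcal E^{\rm d}_{00}=\frac{2n\mathcal N}{n^2-1}.$$

The weighted energy at $t=-s/n$ therefore gives

$$
E\ge E_{\rm HF}+c-C\big(\langle\bar{\mathcal N}/n\rangle_t/Z(t)\big)^{1/2}-o(1).
$$

If the lower sign had positive probability, the bracket would tend to zero as $n\to\infty$ and then $s\to\infty$. This contradicts the bound on $E$. We conclude that

$$
Z(s/n)\to I(s)\qquad\text{for every fixed }s>0.\tag{26}
$$

*The overlap.* — For $1/n\le t\le1$, insert (17), (19) and (20) into the weighted energy. Since $E\le E_{\rm HF}+C/n$,

$$\langle\mathcal N'\rangle_t\le C\big(\sqrt{Z\langle\mathcal G\rangle_t}+\langle\zeta\mathcal G\rangle_t\big).$$

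We have $\zeta{\rm e}^{-t\mathcal N}\le C(nt)^{-\gamma}{\rm e}^{-t\mathcal N/2}$. Equations (9) and (22) then give

$$
\langle\mathcal N'\rangle_t\le C(nt)^{-3/2}\big[t^{-1/2}+t^{-1}(nt)^{-\gamma}\big].\tag{27}
$$

The number of $J=1$ magnons is fixed by the singlet condition. Write the total spin as $\mathbf S^{\rm d}+\mathbf A+\mathbf A^\dagger$. With $s_0^2=(n^2-1)/6n$,

$$\mathbf A^\dagger\cdot\mathbf A=s_0^2\mathcal N_1,\qquad\sum_i[A_i,A_i^\dagger]=3s_0^2\Big(1-\frac{2n\mathcal N}{n^2-1}\Big).$$

Moreover $\sum_i[S_i^{\rm d},A_i]=0$ and $\|S_i^{\rm d}\xi\|\le\|\mathcal N\xi\|$. The singlet condition becomes

$$(\mathbf S^{\rm d}+{\rm e}^{t/2}\mathbf A+{\rm e}^{-t/2}\mathbf A^\dagger)\psi_t=0.$$

Take the real part of its scalar product with $({\rm e}^{t/2}\mathbf A-{\rm e}^{-t/2}\mathbf A^\dagger)\psi_t$. This gives

$$
\langle\mathcal N_1\rangle_t=\frac3{{\rm e}^{2t}-1}\Big[Z-\frac{2n\langle\mathcal N\rangle_t}{n^2-1}\Big]-\frac{{\rm Re}\langle\mathbf A^\dagger\cdot\mathbf S^{\rm d}\rangle_t}{2s_0^2\cosh(t/2)} .\tag{28}
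$$

The last term is at most $Cn^{-1/2}(\langle\mathcal N\rangle_t\langle\mathcal N^2\rangle_t)^{1/2}$ in modulus.

Now define

$$\mathcal F(t)=(1-{\rm e}^{-2t})^{3/2}Z(t)/z.$$

Since $-Z'=\langle\mathcal N_1\rangle_t+\langle\mathcal N'\rangle_t$, the leading term of (28) cancels in $\mathcal F'$. By (9), (27) and (28),

$$
|\mathcal F'(t)|\le C\big[t^{-1/2}+t^{-1}(nt)^{-\gamma}\big]\qquad(1/n\le t\le1).
$$

Fix $s>1$ and $t_1<1<t_2$. The whole range of $t$ is covered as follows.

1. By (26) and (7), $\mathcal F(s/n)\to I(s)/c_0s^{-3/2}$, which tends to one as $s\to\infty$.
2. Between $s/n$ and $t_1$, $\mathcal F$ changes by at most $C(s^{-\gamma}+\sqrt{t_1})$.
3. Between $t_1$ and $t_2$, it changes by $o(1)$, by (25) and (28).
4. Beyond $t_2$, it changes by at most $C{\rm e}^{-t_2}$, by (9).

Let $n\to\infty$, and then $s,t_2\to\infty$ and $t_1\to0$. Using (6), we find

$$
|\langle\Psi|\psi\rangle|^2=|\langle{\rm HF}|\psi\rangle|^2/z=\mathcal F(\infty)\to1 .
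$$

Two orthogonal vectors cannot both have this property. For large $N$ there is thus at most one singlet eigenvalue below $E_*+(4-\eta)\mu$, for each $\eta>0$. Together with the two eigenvalues found above, this gives

$$E_0=E_*+o(1/n),\qquad E_1=E_*+4\mu+o(1/n).$$

Since $n\mu\to2\mathcal I[w]$, the theorem is proved. ∎

The theorem also settles the comparison of correlation functions made for twelve electrons in Ref. [4]. The functions $g_{\sigma,\sigma'}(\theta)$ are expectation values of uniformly bounded operators. Those of $\psi_0$ and $\Psi$ therefore agree in the limit uniformly in $\theta$, including inside the exchange hole. After averaging over any fixed range of angles, the result $\mathbf m=-R\hat x$ gives the semiclassical forms

$$g_{\uparrow,\uparrow}\to1+\tfrac13\cos\theta,\qquad g_{\uparrow,\downarrow}\to1-\tfrac13\cos\theta.$$

In this paper the permanent wave function has been shown to converge in norm to the lowest singlet, for the Coulomb interaction and for every interaction satisfying (3). The decrease of the overlap seen up to eight electrons must therefore reverse at larger sizes. The proof gives no rate of convergence and does not treat $\nu=1/3$. It concerns the singlet sector: that this singlet also lies below the skyrmions of nonzero spin is the numerical finding of Ref. [3], which is neither used nor proved here.

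---

[1] S. L. Sondhi, A. Karlhede, S. A. Kivelson and E. H. Rezayi, Phys. Rev. B **47**, 16419 (1993).

[2] H. A. Fertig, L. Brey, R. Côté and A. H. MacDonald, Phys. Rev. B **50**, 11018 (1994); K. Moon *et al.*, Phys. Rev. B **51**, 5138 (1995).

[3] E. H. Rezayi, Phys. Rev. B **36**, 5454 (1987); **43**, 5944 (1991).

[4] D. Yoshioka, *Wave Function of the Largest Skyrmion on a Sphere*, arXiv:cond-mat/9806363.

[5] A. H. MacDonald, H. A. Fertig and L. Brey, Phys. Rev. Lett. **76**, 2153 (1996).

[6] X. C. Xie and S. He, Phys. Rev. B **53**, 1046 (1996).

[7] E. H. Rezayi and S. L. Sondhi, *Coulomb and Hard Core Skyrmion Tails*, arXiv:cond-mat/9804090.

[8] B. Douçot, D. L. Kovrizhin and R. Moessner, arXiv:1601.04645; see also arXiv:1808.06783 for spin waves around a skyrmion on a sphere.

[9] M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

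[10] D. A. Varshalovich, A. N. Moskalev and V. K. Khersonskii, *Quantum Theory of Angular Momentum* (World Scientific, 1988), Chap. 9.

[11] M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).

[12] J. Hersch, C. R. Acad. Sci. Paris A **270**, 1645 (1970).
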